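\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\esssup}{\operatornamewithlimits{ess\,sup}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[A short proof of K\v{r}epela's criterion]{A short proof of K\v{r}epela's criterion for Hardy-type operators with an Oinarov kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\v{r}epela characterized by explicit integral conditions the boundedness from $L^p(v)$ to $L^q(w)$, $0<q<1\le p<\infty$, of Hardy-type operators with an Oinarov kernel. We give a short, self-contained proof of his theorem, including the equivalence with Lai's discrete conditions and the two-sided estimates of the norm. One argument covers all $1\le p<\infty$ and $0<q<p$. It uses a single partition, along which the primitives of \emph{both} weights change geometrically.
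\end{abstract}
\maketitle

\section{The theorem}

Let $v,w\colon(0,\infty)\to[0,\infty)$ be measurable. Let $U(x,y)\in[0,\infty)$, $0<x\le y<\infty$, be a measurable kernel which is nonincreasing in $x$, nondecreasing in $y$, and satisfies
\begin{equation}\label{oin}
U(x,z)\le\theta\bigl(U(x,y)+U(y,z)\bigr),\qquad x<y<z .
\end{equation}
We may assume $\theta\ge1$. Fix $1\le p<\infty$ and $0<q<p$, and put $1/r=1/q-1/p$ and $1/p+1/p'=1$. We study
\[
Tf(t)=\int_t^\infty U(t,x)f(x)\,dx,\qquad
C=\sup\bigl\{\|Tf\|_{L^q(w)}:\ f\ge0,\ \|f\|_{L^p(v)}\le1\bigr\},
\]
where $\|f\|_{L^p(v)}^p=\int_0^\infty f^pv$. Quantities may be infinite, and $0\cdot\infty=0$. The constants in $\lesssim$ and $\approx$ depend only on $p,q,\theta$.

Put $\rho=v^{-1/p}$, so that $\rho^{p'}=v^{1-p'}$ if $p>1$. Define
\begin{align*}
W(s,t)&=\int_s^t w, & \Phi(s,t)&=\int_s^t U(x,t)^q\,w(x)\,dx,\\
a(s,t)&=\|\rho\|_{L^{p'}(s,t)}, & b(s,t)&=\|U(s,\cdot)\,\rho\|_{L^{p'}(s,t)} .
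\end{align*}
The functions $W(t)=W(0,t)$ and $\Phi(t)=\Phi(0,t)$ are nondecreasing. The functions $a(t)=a(t,\infty)$ and $b(t)=b(t,\infty)$ are nonincreasing. K\v{r}epela's integrals are
\[
A_1=\int_0^\infty W^{r/p}\,b^r\,w,\qquad
A_2=\int_0^\infty \Phi^{r/p}\,S\,w,\qquad\text{where }\ S(t)=\sup_{z\ge t}U(t,z)^q a(z)^r .
\]
Lai's discrete quantities are
\[
D_1=\sup\sum_{k=1}^n W(s_{k-1},s_k)^{r/q}\,b(s_k,s_{k+1})^r,\qquad
D_2=\sup\sum_{k=1}^n \Phi(s_{k-1},s_k)^{r/q}\,a(s_k,s_{k+1})^r,
\]
with suprema over all finite partitions $0=s_0<s_1<\dots<s_{n+1}=\infty$. Finally, put
\[
E(t)=W(t)\,b(t)^q+\Phi(t)\,a(t)^q,\qquad B=\int_0^\infty E^{r/p}\,b^q\,w .
\]

\begin{theorem}
If $1\le p<\infty$ and $0<q<p$, then
\[
C^r\approx D_1+D_2\approx A_1+A_2\approx B .
\]
\end{theorem}

For $q<1$ the first two equivalences are the main results of K\v{r}epela \cite{K}: Theorem~7 ($p>1$) and Theorem~8 ($p=1$) of the 2016 preprint. Section~\ref{rem} matches our notation with his for $p=1$ and derives his dual versions.

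\subsection*{Previous work}
For $p,q>1$, boundedness was characterized by Bloom and Kerman \cite{BK}, Oinarov \cite{O} and Stepanov \cite{S}, after work of Mart\'{\i}n-Reyes and Sawyer \cite{MS}. For $0<q<1\le p$, Lai \cite{L} proved $C^r\approx D_1+D_2$, and Prokhorov \cite{P} found integral conditions involving an implicitly defined function of $w$. The explicit criterion $A_1+A_2<\infty$ is due to K\v{r}epela. The journal version of \cite{K} states it for all $0<q<p$.

To our knowledge, his is the only previous proof of this criterion. It discretizes $W$, groups the resulting intervals into blocks by a second stopping rule that depends on the kernel, and then estimates, in the preprint, 29 auxiliary expressions. Later work on kernel inequalities, such as \cite{GPU}, quotes the result. The alternative proofs of the weighted Hardy inequality in \cite{SS,GP2,Ka} concern the case $U\equiv1$.

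\subsection*{What is new}
The contribution is the proof. We cut the half-line each time that $W$ has grown \emph{and} $a$ has decayed by a fixed large factor. Since both have changed from one cut to the next, every tail term produced by \eqref{oin} is absorbed by a geometric series. Between two cuts one of them is essentially constant, which makes the local estimate immediate. All four quantities in the Theorem are then comparable to the one sum $\sum_k(\sup_{I_k}E)^{r/q}$ over the intervals $I_k$ between cuts.

There is no second discretization, and no distinction between $p=1$ and $p>1$ or between $q<1$ and $q\ge1$. We use only H\"older's inequality and its converse, Minkowski's inequality, and the convergence theorems for integrals. In particular, neither Lai's theorem nor any characterization of a weighted Hardy inequality, continuous or discrete, is assumed. The single condition $B<\infty$, which we have not seen elsewhere, is a by-product.

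Stopping when two monotone functions have both changed by a fixed factor is a device borrowed from the discretization of quasiconcave functions; see \cite{GP1} and the references there. The function $E$ comes from the criterion for $p\le q$ in \cite{O}. Steps 4 and 5 below are the easy implications of \cite{K}, and we prove them essentially as there. Lemmas~\ref{chain} and~\ref{local} and Steps 1--3 replace the rest of that proof.

\section{Preliminaries}

Write $A=A_1+A_2$, $D=D_1+D_2$, and
\[
\alpha=\frac rq=1+\frac rp,\qquad \kappa=(2\theta)^q .
\]
Thus $\alpha$ is the exponent conjugate to $p/q$, and $(\theta X+\theta Y)^q\le\kappa X^q+\kappa Y^q$ for $X,Y\ge0$.

\subsection*{A reduction}
Replace $w$ and $v$ by $w_n=\min(w,n)\one_{[1/n,n]}$ and $v_n(x)=v(x)+e^x/n$. Then $w_n\uparrow w$ and $v_n^{-1/p}\uparrow\rho$. Sums, products, positive powers, integrals and (essential) suprema commute with increasing limits. So the corresponding quantities $A$, $B$, $D$ increase to the original ones.

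The same is true of the norms $C_n$. They increase, and $C_n\le C$. If $\sup_nC_n<\infty$, then $\|Tf\|_{L^q(w)}\le(\sup_nC_n)\|f\|_{L^p(v)}$ for bounded $f\ge0$ with bounded support, because $\|f\|_{L^p(v_n)}\to\|f\|_{L^p(v)}$. Monotone convergence extends this to all $f\ge0$.

If $w=0$ a.e., all the quantities vanish. We may therefore assume from now on that
\[
\text{$w$ is bounded and supported in some $[t_0,R]\subset(0,\infty)$,}\qquad \int_0^\infty w>0,\qquad v(x)\ge\varepsilon e^x
\]
for some $\varepsilon>0$. Then $W$ is finite and continuous, and $0<a(t)<\infty$ for all $t$. Moreover $a(t)=\sup_{s>t}a(s)$, also when $p=1$, so $a$ is right-continuous.

\subsection*{Kernel inequalities}
Let $0\le y<s\le t<z\le\infty$. The monotonicity of $U$ gives
\begin{equation}\label{mono}
U(s,t)\,a(t,z)\le b(s,z),\qquad W(y,s)\,U(s,t)^q\le\Phi(y,t).
\end{equation}
Now let $s<t$. Splitting $(s,\infty)$ at $t$, respectively $(0,t)$ at $s$, and using \eqref{oin}, we get
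\begin{align}
b(s)&\le b(s,t)+\theta\,U(s,t)\,a(t)+\theta\,b(t),\label{splitb}\\
\Phi(t)&\le\Phi(s,t)+\kappa\,W(s)\,U(s,t)^q+\kappa\,\Phi(s).\label{splitphi}
\end{align}

\subsection*{Absorption}
Let $(x_k)$ and $(z_k)$ be finite sequences in $[0,\infty]$, extended by zero, and let $\beta\ge1$. Then
\begin{equation}\label{abs}
x_k\le z_k+\tfrac12x_{k+1}\ \text{ for all }k\qquad\Longrightarrow\qquad\|x\|_{\ell^\beta}\le2\|z\|_{\ell^\beta}.
\end{equation}
Indeed, iteration gives $x_k\le\sum_{j\ge0}2^{-j}z_{k+j}$, and Minkowski's inequality applies. The same holds with $x_{k-1}$ in place of $x_{k+1}$.

\section{Proof of the Theorem}

For $s,t\in(0,\infty)$ write
\[
s\prec t\qquad\text{if}\qquad W(t)\ge2\kappa\,W(s)\quad\text{and}\quad a(s)^q\ge2\kappa\,a(t)^q .
\]
This implies $W(s)\le\frac12W(t)$ and $a(t)\le\frac12a(s)$, and hence $s<t$. Also, $s'\le s\prec t\le t'$ implies $s'\prec t'$. The first lemma deals with points that are separated in this sense, and the second with points that are not.

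\begin{lemma}\label{chain}
If $s_1\prec s_2\prec\dots\prec s_n$, then $\sum_{k=1}^nE(s_k)^\alpha\lesssim D$.
\end{lemma}

\begin{proof}
Put $s_k=0$ for $k\le0$ and $s_k=\infty$ for $k>n$. By separation and the triangle inequality,
\begin{equation}\label{half}
W(s_k)\le2W(s_{k-1},s_k),\qquad a(s_k)\le2a(s_k,s_{k+1})\qquad(1\le k\le n).
\end{equation}
Apply \eqref{splitb} and \eqref{splitphi} to consecutive points, and estimate the middle terms by \eqref{half} and then \eqref{mono}. This gives
\[
b(s_k)\le3\theta\,b(s_k,s_{k+2})+\theta\,b(s_{k+1}),\qquad
\Phi(s_k)\le3\kappa\,\Phi(s_{k-2},s_k)+\kappa\,\Phi(s_{k-1}).
\]
With $b(\infty)=\Phi(0)=0$, the first inequality is trivial for $k=n$ and the second for $k=1$.

Let $x_k=W(s_k)b(s_k)^q$ and $y_k=\Phi(s_k)a(s_k)^q$ for $1\le k\le n$, so that $E(s_k)=x_k+y_k$. Multiply the $q$-th power of the first inequality by $W(s_k)$, and multiply the second inequality by $a(s_k)^q$. By \eqref{half} and the definition of $\prec$, with $c=c(q,\theta)$,
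\begin{align*}
x_k&\le c\,W(s_{k-2},s_k)\,b(s_k,s_{k+2})^q+\tfrac12x_{k+1},\\
y_k&\le c\,\Phi(s_{k-2},s_k)\,a(s_k,s_{k+2})^q+\tfrac12y_{k-1}.
\end{align*}
The points $s_k$ with even index form a partition of $(0,\infty)$, and so do those with odd index. Hence \eqref{abs} with $\beta=\alpha$ gives $\sum x_k^\alpha\lesssim D_1$ and $\sum y_k^\alpha\lesssim D_2$.
\end{proof}

\begin{lemma}\label{local}
If $0<s<t<\infty$ and $s\not\prec t$, then $\int_s^tb^qw\lesssim E(s)+E(t)$.
\end{lemma}

\begin{proof}
If $W(t)<2\kappa W(s)$, the integral is at most $W(t)b(s)^q\le2\kappa E(s)$. Otherwise $a(s)^q<2\kappa\,a(t)^q$. For $s<x<t$ we have $b(x,t)\le U(x,t)a(s)$, so \eqref{splitb} gives $b(x)\lesssim U(x,t)a(t)+b(t)$. The integral is therefore $\lesssim\Phi(t)a(t)^q+W(t)b(t)^q=E(t)$.
\end{proof}

\subsection*{The partition}
Starting from $t_0$, let $t_{k+1}$ be the least $t$ with $t_k\prec t$. If there is any such $t$, there is a least one, because $W$ and $a$ are right-continuous. If there is none, put $N=k$ and $t_{N+1}=\infty$, and stop. The process does stop. Otherwise $a(t_k)\to0$, so $t_k\to\infty$, and eventually $W(t_{k+1})=W(t_k)>0$, contradicting $t_k\prec t_{k+1}$. Put
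\[
I_k=[t_k,t_{k+1}),\qquad e_k=\sup_{I_k}E\quad(0\le k\le N),\qquad M=\sum_{k=0}^Ne_k^\alpha .
\]
The intervals $I_k$ cover the support of $w$. Lemma~\ref{local} with $s=t_k$ and $t\uparrow t_{k+1}$ gives
\begin{equation}\label{loc}
\int_{I_k}b^qw\lesssim e_k .
\end{equation}
The Theorem follows from the two cycles
\[
M\lesssim D\lesssim C^r\lesssim M,\qquad M\lesssim D\lesssim A\lesssim B\lesssim M,
\]
which we now prove.

\subsection*{Step 1: $M\lesssim D$}
Choose any points $\xi_k\in I_k$. For $k\le N-2$ we have $\xi_k<t_{k+1}\prec t_{k+2}\le\xi_{k+2}$, so $\xi_k\prec\xi_{k+2}$. Lemma~\ref{chain}, applied to the even and to the odd indices, gives $\sum E(\xi_k)^\alpha\lesssim D$. Take the supremum over the $\xi_k$.

\subsection*{Step 2: $A\lesssim B\lesssim M$}
By \eqref{mono}, $S\le b^qa^{r-q}$, and $r-q=q(\alpha-1)$. So
\[
W^{r/p}b^r=(Wb^q)^{\alpha-1}b^q,\qquad \Phi^{r/p}S\le(\Phi a^q)^{\alpha-1}b^q .
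\]
Both are at most $E^{\alpha-1}b^q$. By \eqref{loc},
\[
A\le2B\le2\sum_ke_k^{\alpha-1}\int_{I_k}b^qw\lesssim M .
\]

\subsection*{Step 3: $C^r\lesssim M$}
Let $f\ge0$ and $\|f\|_{L^p(v)}\le1$. For $0\le k\le N$ put
\[
c_k=\|f\one_{I_k}\|_{L^p(v)},\qquad g_k=\frac1{a(t_k)}\int_{t_k}^\infty f,\qquad h_k=c_k+\theta g_{k+1},
\]
where $g_{N+1}=0$. H\"older's inequality gives $\int_{I_k}f\le a(t_k)c_k$, so $g_k\le c_k+\frac12g_{k+1}$. Since $\|c\|_{\ell^p}\le1$, \eqref{abs} yields $\|h\|_{\ell^p}\le1+2\theta$.

Let $t\in I_k$ with $k<N$, and split the integral $Tf(t)$ at $t_{k+1}$. By H\"older's inequality, \eqref{oin} and \eqref{mono},
\[
Tf(t)\le b(t)c_k+\theta\,U(t,t_{k+1})\,a(t_{k+1})\,g_{k+1}+\theta\,Tf(t_{k+1})
\le b(t)h_k+\theta\,Tf(t_{k+1}).
\]
For $k=N$ the final bound holds with $Tf(\infty)=0$, by H\"older's inequality alone. Hence
\begin{equation}\label{point}
Tf(t)^q\le2^qh_k^q\,b(t)^q+\kappa\,Tf(t_{k+1})^q\qquad(t\in I_k,\ 0\le k\le N).
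\end{equation}
Put $u_k=W(t_k)\,Tf(t_k)^q$ and $u_{N+1}=0$. We use \eqref{point} twice. First take $t=t_k$ and multiply by $W(t_k)$. Then integrate \eqref{point} against $w$ over $I_k$ and apply \eqref{loc}. The results are
\[
u_k\le2^qh_k^qe_k+\tfrac12u_{k+1},\qquad \int_{I_k}(Tf)^qw\lesssim h_k^qe_k+u_{k+1}.
\]
By \eqref{abs} with $\beta=1$, the first inequality gives $\sum u_k\lesssim\sum h_k^qe_k$. Summing the second, we get
\begin{equation}\label{diag}
\int_0^\infty(Tf)^qw\lesssim\sum_kh_k^qe_k .
\end{equation}
By H\"older's inequality the right side is at most $\|h\|_{\ell^p}^q\,M^{1/\alpha}\lesssim M^{q/r}$.

\subsection*{Step 4: $D\lesssim C^r$}
Fix a partition $0=s_0<\dots<s_{n+1}=\infty$. For $1\le k\le n$ take $f_k\ge0$ vanishing outside $(s_k,s_{k+1})$ with $\|f_k\|_{L^p(v)}\le1$, and put $m_k=\int_{s_{k-1}}^{s_k}(Tf_k)^qw$. Testing $T$ on $\sum\gamma_kf_k$ gives $\sum\gamma_k^qm_k\le C^q$ whenever $\gamma_k\ge0$ and $\sum\gamma_k^p\le1$. By the converse of H\"older's inequality, $\sum m_k^\alpha\le C^r$. The monotonicity of $U$ gives
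\[
m_k\ge W(s_{k-1},s_k)\Bigl(\int_{s_k}^{s_{k+1}}U(s_k,x)f_k(x)\,dx\Bigr)^q,\qquad
m_k\ge\Phi(s_{k-1},s_k)\Bigl(\int_{s_k}^{s_{k+1}}f_k\Bigr)^q .
\]
The suprema of these two integrals over the admissible $f_k$ are $b(s_k,s_{k+1})$ and $a(s_k,s_{k+1})$, again by the converse of H\"older's inequality. Hence $D_1\le C^r$ and $D_2\le C^r$.

\subsection*{Step 5: $D\lesssim A$}
Let $0\le s<z<\infty$. For integrable $\varphi\ge0$,
\[
\Bigl(\int_s^z\varphi\Bigr)^\alpha=\alpha\int_s^z\Bigl(\int_s^t\varphi\Bigr)^{r/p}\varphi(t)\,dt .
\]
Taking $\varphi=w$ gives $W(s,z)^\alpha b(z)^r\le\alpha\int_s^zW^{r/p}b^rw$, since $b$ is nonincreasing. Now take $\varphi=U(\cdot,z)^qw$. By \eqref{oin}, $\int_s^t\varphi\le\kappa\Phi(t)+\kappa W(t)U(t,z)^q$. Using $q+qr/p=r$ and then \eqref{mono}, we obtain
\begin{align*}
\Phi(s,z)^\alpha a(z)^r
&\lesssim\int_s^z\Bigl(\Phi(t)^{r/p}\,U(t,z)^qa(z)^r+W(t)^{r/p}\,U(t,z)^ra(z)^r\Bigr)w(t)\,dt\\
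&\le\int_s^z\bigl(\Phi^{r/p}S+W^{r/p}b^r\bigr)w .
\end{align*}
Sum both estimates over the intervals $(s,z)=(s_{k-1},s_k)$, $1\le k\le n$, of a partition. Since $b(s_k,s_{k+1})\le b(s_k)$ and $a(s_k,s_{k+1})\le a(s_k)$, this gives $D\lesssim A$. The Theorem is proved. \qed

\section{Remarks}\label{rem}

\subsection*{The form of the conditions for $p=1$}
Here $r=q/(1-q)=-q'$ and $r/q=1-q'$. So our $D_1,D_2,A_1$ are exactly the quantities $D_3,D_4,A_3$ of \cite[Theorem 8]{K}. Our $A_2$ is the quantity $A_4$ there, because
\[
S(t)=\esssup_{z>t}\,U(t,z)^q\,v(z)^{-r}.
\]
The inequality $\le$ follows from the monotonicity of $U$, and $\ge$ follows from $\rho\le a$ a.e. To see the latter, note that for almost every $z$ we have $\rho(z)\le a(y)$ for all rational $y\in(0,z)$. Thus $\rho(z)\le a(z-)$, and $a(z-)=a(z)$ outside a countable set.

\subsection*{The dual operator}
Let $Hf(t)=\int_0^tU(x,t)f(x)\,dx$, and put
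\[
\tilde U(x,y)=U(1/y,1/x),\quad \tilde w(t)=t^{-2}w(1/t),\quad \tilde v(t)=t^{2p-2}v(1/t),\quad \tilde f(t)=t^{-2}f(1/t).
\]
The triple $(\tilde U,\tilde v,\tilde w)$ satisfies our hypotheses, since we did not require any integrability of the weights. The operator $\tilde T$ with kernel $\tilde U$ satisfies $\tilde T\tilde f(t)=Hf(1/t)$. Hence $\|\tilde T\tilde f\|_{L^q(\tilde w)}=\|Hf\|_{L^q(w)}$, while $\|\tilde f\|_{L^p(\tilde v)}=\|f\|_{L^p(v)}$. Applying the Theorem and substituting $t\mapsto1/t$ in $A_1$ and $A_2$ gives the criteria for $H$ in \cite[Corollaries 9 and 10]{K}.

\subsection*{The range $1\le p\le q<\infty$}
The reduction, Lemma~\ref{local}, the partition and the proof of \eqref{diag} do not use $q<p$. If $p\le q$, then $\sum h_k^q\le\|h\|_{\ell^p}^q$, so \eqref{diag} gives $C^q\lesssim\sup E$. The test functions of Step~4 with $n=1$ give $E\le2C^q$. So the same argument also recovers Oinarov's criterion $C^q\approx\sup E$ from \cite{O}.

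\end{document}
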